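\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\fs}{\mathfrak s}
\newcommand{\hU}{\hat U}
\newcommand{\CFK}{\mathit{CFK}}
\newcommand{\CF}{\mathit{CF}}
\newcommand{\HF}{\mathit{HF}}
\newcommand{\HFh}{\widehat{\mathit{HF}}}
\newcommand{\Spinc}{\mathrm{Spin}^c}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Sw}{Sw}

\title[Satellite functors over the full ring]{Satellite functors for involutive knot Floer homology over $\mathbb F[U,V]$}
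\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every satellite pattern acts functorially on grading-preserving chain maps between the full knot Floer complexes of knots in $S^3$, and that this action commutes with conjugation by the involution $\iota_K$. Over $\F[U,V]$, it follows that equivariant splittings for a companion induce equivariant splittings for its satellites, that the involutive complex of a knot determines those of its satellites and splices, and that satellite operations preserve $\iota_K$-local equivalence. Earlier results of this kind, due to Kang and to Guth and Kang, set $UV=0$. The proof uses link cobordism maps in place of bordered Floer homology.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\emph{Knot Floer homology} \cite{OSknots,Ras} assigns to a knot $K\subset S^3$ a finitely generated free bigraded chain complex $\CFK(K)$ over $\cS=\F[U,V]$, where $\F=\Z/2$. \emph{Involutive knot Floer homology} \cite{HM} adds a homotopy equivalence $\iota_K$, which comes from $\Spinc$ conjugation and exchanges $U$ with $V$. The pair $(\CFK(K),\iota_K)$ computes the involutive Floer homology of surgeries on $K$ \cite{HM,HHSZ}, and its local equivalence class is a concordance invariant \cite{Zsum}.

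\emph{Bordered Floer homology} \cite{LOT} is the customary tool for studying satellites. The bordered invariant of a knot exterior records only the truncation of $\CFK(K)$ to $\cR=\cS/(UV)$. Invariants such as the involutive correction terms of surgeries are computed from the untruncated complex, so one would like a theory of involutions on satellites which works over $\cS$.

\subsection{Satellites and the involution}

If the involution is ignored, much is known over $\cS$. The complex of a satellite $P(K)$ can be recovered from $\CFK(K)$ by Zemke's link surgery bimodules \cite{Zbord}, and Chen, Zemke and Zhou made this effective for a class of patterns which includes cables and Whitehead doubles \cite{CZZ}. Kim and Park proved that satellites preserve ordinary local equivalence \cite{KP}, and Sato proved the same for the associated partial order \cite{Sato}.

The general results which include the involution are over $\cR$. Kang proved that if the $\cR$-complex of $K_1\#-K_2$ is $\iota_K$-locally trivial, then so is that of $P(K_1)\#-P(K_2)$ \cite[Theorem 1.2]{Kang}. The main theorem of Guth and Kang \cite[Theorem 1.1]{GK} states that an $\iota_K$-equivariant splitting of the $\cR$-complex of $K$ induces an equivariant splitting of the $\cR$-complex of $P(K)$. They also treat maps between the $\cR$-complexes of two locally equivalent knots. More recently, they showed how to compute the map of a satellite concordance over $\cR$, up to conjugation, from the map of the original concordance \cite{GK2}; see also \cite{GHKP}.

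\subsection{Splittings over the full ring}

Let $M_K$ be the exterior of $K$, with boundary parametrized by the meridian and the Seifert longitude. By a \emph{pattern} we mean an oriented knot $P$ in a compact oriented $3$-manifold $X$ with parametrized torus boundary, such that $X\cup M_K$ is an integer homology sphere. This condition does not depend on $K$. We write $P(K)$ for the knot $P\subset X\cup M_K$. Ordinary satellites are the case $X=S^1\times D^2$.

A splitting is \emph{equivariant} if its projections commute with the involution up to homotopy. Each summand then inherits an involution.

\begin{thm}\label{thm:split}
Let $K$ be a knot in $S^3$ and let $P$ be a pattern. Every $\iota_K$-equivariant splitting
\[
\CFK(K)\simeq C_1\oplus\dots\oplus C_r
\]
over $\F[U,V]$ induces an $\iota_{P(K)}$-equivariant splitting
\[
\CFK(P(K))\simeq P(C_1)\oplus\dots\oplus P(C_r)
\]
over $\F[U,V]$. The equivariant homotopy type of $P(C_i)$ depends only on $P$ and on the equivariant homotopy type of $C_i$, and not on $K$ or on the other summands.
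\end{thm}

\subsection{The satellite functor}

Theorem \ref{thm:split} is what a more general statement says about projections. For knots $K_0,K_1$ in homology spheres, let $\Mor(K_0,K_1)$ be the graded $\F[UV]$-module spanned by the homotopy classes of $\cS$-linear chain maps $\CFK(K_0)\to\CFK(K_1)$ of bidegree $(2k,2k)$, $k\in\Z$. Put
\[
\bar f=\iota_{K_1}\circ f\circ\iota_{K_0}^{-1}.
\]
Thus $f$ is equivariant exactly when $\bar f=f$. A homogeneous map is \emph{local} if it becomes a homotopy equivalence when $UV$ is inverted.

\begin{thm}\label{thm:functor}
For every pattern $P$ and all knots $K_0,K_1\subset S^3$, there is a degree-preserving $\F[UV]$-linear map
\[
\Mor(K_0,K_1)\to\Mor(P(K_0),P(K_1)),\qquad f\mapsto P(f),
\]
with the following properties.
\begin{enumerate}
\item $P(\id)=\id$ and $P(g\circ f)=P(g)\circ P(f)$.
\item $P(\bar f)=\overline{P(f)}$.
\item For homogeneous $f$, the map $P(f)$ is local if and only if $f$ is local.
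\item If $F_C$ is the map of a concordance $C$, then $P(F_C)$ is the map of the satellite concordance $P(C)$.
\end{enumerate}
\end{thm}

No relation between $K_0$ and $K_1$ is assumed. The decorations in (4) are specified in Section \ref{sec:formal}.

The construction also works over $\cS_n=\cS/(UV)^n$, where a chain map need not lift to $\cS$. Let $f$ be a bidegree-preserving chain map between the $\cS_n$-complexes of two knots in $S^3$. Setting $(U,V)=(0,1)$ or $(1,0)$ gives two endomorphisms of $\HFh(S^3)=\F$. We call $f$ \emph{symmetric} if they agree; compare the locally symmetric maps of \cite{GK2}. Let $\Phi$ and $\Psi$ be the formal derivatives of the full differential with respect to $U$ and $V$, and for any chain map $f$ over $\cS_n$ put
\[
f^\sharp=\bar f+[\Phi,\bar f]\,\Psi .
\]

\begin{thm}\label{thm:trunc}
For each $n\ge1$, a pattern $P$ defines an additive functor on homotopy classes of symmetric maps over $\cS_n$, and $P(f^\sharp)=P(f)^\sharp$. Equivariant splittings of the $\cS_n$-complex of $K$ induce equivariant splittings of the $\cS_n$-complex of $P(K)$ if $n$ is even. The same holds for odd $n$ if $V\Psi$ is nullhomotopic modulo $UV$ for both $K$ and $P(K)$.
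\end{thm}

\subsection{Applications}

Two knots are \emph{$\iota_K$-locally equivalent} if there are equivariant local maps of bidegree $(0,0)$ between their complexes in both directions.

\begin{cor}\label{cor:det}
Let $P\subset X$ be a pattern. Over $\F[U,V]$:
\begin{enumerate}
\item The equivariant homotopy type of $(\CFK(K),\iota_K)$ determines that of $(\CFK(P(K)),\iota_{P(K)})$.
\item An equivariant local map $\CFK(K_0)\to\CFK(K_1)$ of bidegree $(0,0)$ gives such a map $\CFK(P(K_0))\to\CFK(P(K_1))$. In particular, $P$ preserves $\iota_K$-local equivalence.
\item Both statements hold with $(\CF^-(X\cup M_K),\iota)$ in place of the complex of $P(K)$.
\end{enumerate}
\end{cor}

For example, the correction terms $\underline d$ and $\overline d$ of the splice of two knots depend only on the $\iota_K$-local classes of the two knots. Involutive invariants of certain splices were studied in \cite{HSZ}.

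For many companions we obtain the involution itself. Given a complex $B$, let $\overline B$ be the same complex with the variables and the gradings exchanged, and let $s\colon B\to\overline B$ be the tautological skew map. Write $\Sw(B)$ for $B\oplus\overline B$ with the involution which is $s$ on $B$ and $(1+\Phi\Psi)s^{-1}$ on $\overline B$.

\begin{cor}\label{cor:thin}
Let $K$ be a Floer thin knot with $\det K\equiv2|\tau(K)|+1\pmod 8$. Let $K'$ be the two-strand torus knot, or unknot, with $\tau(K')=\tau(K)$. For every pattern $P$,
\[
(\CFK(P(K)),\iota)\simeq(\CFK(P(K')),\iota)\oplus\Sw(B).
\]
Here $B$ is any complex for which this holds without the involutions, and such a complex exists.
\end{cor}

This applies, with $K'$ the unknot, to every slice alternating knot. For cables and untwisted Whitehead doubles, $P(K')$ is then a torus knot or the unknot, and its involution is known \cite{HM}. The ordinary complex computed in \cite{CZZ} therefore yields the full involutive complex of $P(K)$.

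\subsection{Structural overview}

Let $Y_{01}=-M_{K_0}\cup M_{K_1}$. This is zero surgery on $-K_0\#K_1$, where $-K_0$ is the mirror reverse. For each pattern there is a pair of pants cobordism
\[
(X\cup M_{K_0})\sqcup Y_{01}\to X\cup M_{K_1}.
\]
It turns a class $y\in\HF^-(Y_{01})$ into a map $\Lambda_P(y)$ between the complexes of the two satellites. In Section \ref{sec:polygon} we show that $\Lambda_P$ respects a product, a unit and an involution on these classes, none of which depends on $P$. In Section \ref{sec:corr} we show that for the core of the solid torus, the resulting map $\Lambda$ is an isomorphism onto $\Mor(K_0,K_1)$ in the relevant degrees. The functor is then $\Lambda_P\circ\Lambda^{-1}$. Theorems \ref{thm:split} and \ref{thm:functor} are proved in Section \ref{sec:main}, Theorem \ref{thm:trunc} in Section \ref{sec:trunc}, and the corollaries in Section \ref{sec:app}.

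\subsection*{Notations}
Homotopy of maps is written $\sim$ and homotopy equivalence is written $\simeq$. Homotopies are $\cS$-linear, or skew when the maps are skew. We put $\hU=UV$, and $O$ denotes an unknot in a ball.

\subsection*{Relation to the work of Guth and Kang}
The pair of pants cobordism comes from \cite{LOTmor,Cohen}, and zero surgery on the difference of two knots is used in \cite{Kang}. The map $\Lambda$ is the $\cS$-coefficient version of the map of that name in \cite{GK}. The idea of analyzing it by an exact triangle and the large surgery formula is also from \cite{GK}. What is new here is the use of such a cobordism for every pattern, in place of a bordered bimodule, together with the isomorphism over $\cS$ for an arbitrary pair of knots. Our proofs do not rely on the results of \cite{GK,GK2,Kang}.

We do not obtain a closed formula for $P(f)$. We expect that $P(C_i)$ reduces modulo $UV$ to the summand defined by bordered Floer homology, but we do not prove this. Finally, the statements over $\cR$ in \cite{GK} have $\bar f$ where Theorem \ref{thm:trunc} has $f^\sharp$. We do not know whether the two can differ for knots in $S^3$, which is the reason for the hypothesis on $V\Psi$ when $n$ is odd.

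\section{Background}

\subsection{Involutive knot Floer complexes}

Let $L$ be a null-homologous knot in a closed oriented $3$-manifold $Y$, with basepoints $w$ and $z$. When $H^2(Y)$ is torsion free, $\CFK(Y,L)$ denotes the complex in the unique torsion $\Spinc$ structure. The variables $U$ and $V$ have bidegrees $(-2,0)$ and $(0,-2)$, and $\CFK(S^3,O)=\cS$ is generated in bidegree $(0,0)$. The complex of a disjoint union is the tensor product over $\cS$. Some of our references use filtered complexes over $\F[U^{\pm1},V^{\pm1}]$, which carry the same information.

The part of $\CFK(Y,L)$ in Alexander grading zero, where the two gradings agree, is a finitely generated free complex over $\F[\hU]$. For $L=O$ it is $\CF^-(Y)$ with its usual involution. For a knot $J\subset S^3$ we denote it by $A(J)$.

We use the following facts from \cite[Sections 1 and 2]{Zsum}. The maps $\Phi$ and $\Psi$ commute up to homotopy with all $\cS$-linear chain maps, and skew chain maps exchange them. They satisfy $\Phi^2\sim\Psi^2\sim0$. The map $\iota^2\sim1+\Phi\Psi$ is induced by a full twist along the knot. Finally,
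\begin{equation}\label{eq:vanish}
\Phi=\Bigl[\partial,\frac d{dU}\Bigr],\qquad \Psi=\Bigl[\partial,\frac d{dV}\Bigr].
\end{equation}
Hence $\Phi$ and $\Psi$ send cycles to boundaries. This last fact can fail over $\cR$.

\subsection{Link cobordism maps}

A decorated link cobordism $(W,\Sigma)$ is a cobordism containing an oriented surface $\Sigma$, which is divided into a $w$-region and a $z$-region. For $\fs\in\Spinc(W)$, Zemke defines an $\cS$-linear chain map $F_{W,\Sigma,\fs}$, invariant up to homotopy \cite{Zfun}. We need four properties.

\smallskip
(C1) \emph{Composition} \cite{Zfun}. Product cobordisms induce the identity, and disjoint unions induce tensor products. The composite of the maps for $(W_1,\fs_1)$ and $(W_2,\fs_2)$ is homotopic to the sum of the maps for $W_1\cup W_2$ over all $\Spinc$ structures restricting to $\fs_1$ and $\fs_2$.

\smallskip
(C2) \emph{Annuli.} Suppose that $W$ and its two ends are connected, and that $\Sigma$ is an annulus divided by two arcs running from one end to the other. Suppose also that $\fs=\bar\fs$ and that $PD[\Sigma]=0\in H^2(W)$. Then $F=F_{W,\Sigma,\fs}$ has bidegree $(d,d)$, where $d=-(2\chi(W)+3\sigma(W))/4$ \cite{Zgr}, and $\iota F\sim F\iota$. The second statement follows from conjugation invariance \cite[Theorem 1.3]{Zsum}, since the half twists in the definition of $\iota$ extend to a half twist along $\Sigma$ which exchanges its two regions.

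\smallskip
(C3) \emph{Connected sums} \cite[Theorem 1.1, Proposition 5.1 and Section 6]{Zsum}. Consider the $1$-handle cobordism from $(Y,L)\sqcup(Y',L')$ to $(Y\#Y',L\#L')$, in which a band runs through the handle. Divide the resulting pair of pants by three arcs, one joining each pair of boundary circles. The induced map $G$, and the map $E$ of such a cobordism in the opposite direction, are grading-preserving homotopy equivalences. Moreover,
\[
\iota\circ G\sim G\circ(1+\Psi\otimes\Phi)\circ(\iota\otimes\iota),
\]
or the same holds with $\Phi$ and $\Psi$ exchanged. Up to twisting along boundary circles there are two such decorations, and these are the ones treated in \cite{Zsum}. A twist composes the map with $\iota^2$ at one end, which affects none of these statements.

\smallskip
(C4) \emph{Duality} \cite[Theorem 9.1]{JZ}. The complex $\CFK(-Y,-L)$ is the $\cS$-dual of $\CFK(Y,L)$. The product cobordism, with both ends regarded as incoming, induces the evaluation pairing.

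\subsection{Surgery triples}\label{sec:triples}

Let $J\subset S^3$ be a knot. Choose a genus $g$ diagram $(\boldsymbol\alpha,\boldsymbol\beta,w,z)$ for $J$ in which $\beta_g$ is a meridian, and $w,z$ are the ends of a short arc crossing only $\beta_g$. Let $m$ be a large odd integer. Form $\boldsymbol\gamma$ and $\boldsymbol\delta$ from small translates of $\boldsymbol\beta$ by replacing $\beta_g$ with the longitudes of framing $0$ and $m$, chosen to miss the short arc. We take the resulting quadruple to be admissible for the $\Spinc$ structures used below.

The pairs $(\boldsymbol\alpha,\boldsymbol\gamma)$ and $(\boldsymbol\alpha,\boldsymbol\delta)$ represent unknots in $S^3_0(J)$ and $S^3_m(J)$. The pairs $(\boldsymbol\gamma,\boldsymbol\beta)$ and $(\boldsymbol\delta,\boldsymbol\beta)$ represent unknots in $\#^{g-1}S^1\times S^2$, and $(\boldsymbol\gamma,\boldsymbol\delta)$ represents an unknot in the sum of this manifold with a lens space of order $m$. Let $\Theta_{\gamma\beta}$, $\Theta_{\delta\beta}$ and $\Theta_{\gamma\delta}$ be the top generators in the self-conjugate $\Spinc$ structures. We write $[0]$ for the self-conjugate structure on $S^3_m(J)$, and $\fs_i$ for the structure on $S^3_0(J)$ whose Chern class is $2i$ times a fixed generator.

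The triple $(\boldsymbol\alpha,\boldsymbol\gamma,\boldsymbol\beta)$ describes the reversed trace of zero surgery. This is a $2$-handle attached to $S^3_0(J)$ along the dual knot, and it contains the product annulus from a meridian $O$ of the dual knot to $J$. In the $\Spinc$ structure extending $\fs_0$, its link cobordism map is by definition the triangle count $F_{\alpha\gamma\beta}(-\otimes\Theta_{\gamma\beta})$. By (C2) it has bidegree $(-\frac12,-\frac12)$, so it restricts to
\[
\Gamma_0\colon\CF^-(S^3_0(J),\fs_0)\to A(J).
\]
We will use two theorems of Ozsv\'ath and Szab\'o.

\smallskip
(S1) \emph{Large surgeries} \cite[Theorem 4.4]{OSknots}, \cite{Ras}. For a suitable $\Spinc$ structure $\mathfrak x$, the triangle count $F_{\alpha\delta\beta,\mathfrak x}(-\otimes\Theta_{\delta\beta})$ restricts to a homotopy equivalence
\[
\Gamma_m\colon\CF^-(S^3_m(J),[0])\to A(J).
\]

(S2) \emph{The integer surgery triangle} \cite[Theorem 3.1]{OSint}. There is an exact sequence
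\[
\cdots\to\HFh(S^3_0(J))\xrightarrow{\ \hat\phi\ }\HFh(S^3_m(J))\to\F^m\to\cdots,
\]
where $\hat\phi=\widehat F_{\alpha\gamma\delta}(-\otimes\Theta_{\gamma\delta})$. (For odd $m$, the canonical $\Spinc$ structure on the lens space used in \cite{OSint} is the self-conjugate one.) Each $\fs_i$ has a unique extension $\mathfrak u_i$ over the triple which is compatible with $\Theta_{\gamma\delta}$. The restrictions of $\mathfrak u_i$ and $\mathfrak u_j$ to $S^3_m(J)$ agree exactly when $i\equiv j\pmod m$. By uniqueness $\mathfrak u_0$ is self-conjugate, so it restricts to $[0]$.

\section{Chain maps from polygon cobordisms}\label{sec:polygon}

\subsection{Polygon cobordisms}

Fix an oriented parametrized torus $T$, two nearby points $w,z\in T$, and a short arc $\kappa\subset T$ from $w$ to $z$. A \emph{piece} is a compact connected oriented $3$-manifold $M$ with $\partial M=T$, together with a properly embedded arc $a$ from $w$ to $z$. We use two kinds.
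\begin{itemize}
\item A knot exterior $M_K$ is a piece. Its arc is $\kappa$, pushed into the interior.
\item Given a pattern $P\subset X$ with $\partial X=-T$, isotope $P$ once and for all so that it meets $\partial X$ in the oriented arc $\kappa$. Then $M_*=-X$ is a piece, whose arc is the rest of $P$.
\end{itemize}
Two pieces $M_i,M_j$ give a closed manifold $Y_{ij}=-M_i\cup_TM_j$, containing the knot $L_{ij}=-a_i\cup a_j$ with basepoints $w,z$. Put $\cC_{ij}=\CFK(Y_{ij},L_{ij})$. If $M_i=M_{K_i}$ and $M_j=M_{K_j}$, then $L_{*i}=P(K_i)$, while $L_{ij}$ is an unknot in a homology $S^1\times S^2$.

Given pieces $M_0,\dots,M_k$, take a disk $D$ with disjoint boundary arcs $e_0,\dots,e_k$ in cyclic order. Gluing along $e_i\times T$, define
\[
W_{0\cdots k}=(D\times T)\cup\bigcup_i(e_i\times M_i),\qquad
\Sigma=(D\times\{w,z\})\cup\bigcup_i(e_i\times a_i).
\]
Divide $\Sigma$ by the arcs $e_i\times\{\text{midpoint of }a_i\}$, with $D\times\{w\}$ in the $w$-region. Each of the remaining $k+1$ arcs of $\partial D$ gives one boundary component, and we obtain a decorated link cobordism
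\[
Y_{01}\sqcup Y_{12}\sqcup\dots\sqcup Y_{k-1,k}\to Y_{0k}.
\]
Cutting $D$ along an arc from $e_i$ to $e_j$ cuts this cobordism along $(Y_{ij},L_{ij})$ into two decorated cobordisms of the same kind.

For the rest of this subsection, $M_1,\dots,M_k$ are knot exteriors, and $M_0$ is either a knot exterior or the piece of a pattern.

\begin{lem}\label{lem:spinc}
The manifold $W=W_{0\cdots k}$ has $\chi(W)=\sigma(W)=0$ and $PD[\Sigma]=0$. It has exactly one $\Spinc$ structure which is torsion on the incoming boundary, and this structure is self-conjugate.
\end{lem}

\begin{proof}
Up to homotopy, $W$ is the union of the $M_i$ along $T$. Hence $\chi(W)=0$ and
\[
H_*(W,Y_{01})\cong\bigoplus_{i\ge2}H_*(M_i,T).
\]
This group vanishes in degree one, and in degree two it is freely generated by Seifert surfaces. The Seifert surface in $M_i$ is capped off by one in $M_{i-1}$, giving a closed surface in $Y_{i-1,i}$. Therefore $H_1(W)\cong H_1(Y_{01})$ is free, and $H_2(W)$ is generated by classes in the incoming boundary.

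It follows that the intersection form vanishes, that $W$ is spin, and that $H^2(W)$ injects into $H^2$ of the incoming boundary. The latter group is torsion free, and the incoming knots are null-homologous. This gives the remaining claims.
\end{proof}

Write $F_{0\cdots k}$ for the cobordism map in this $\Spinc$ structure. For $k=3$, cut $D$ from $e_0$ to $e_2$, or from $e_1$ to $e_3$. By Lemma \ref{lem:spinc}, the sum in (C1) has exactly one term in each case. Thus
\begin{equation}\label{eq:assoc}
F_{023}\circ(F_{012}\otimes\id)\sim F_{0123}\sim F_{013}\circ(\id\otimes F_{123}).
\end{equation}

\begin{lem}\label{lem:conj}
The map $F_{012}\colon\cC_{01}\otimes\cC_{12}\to\cC_{02}$ has bidegree $(-\frac12,-\frac12)$. It satisfies
\[
\iota\circ F_{012}\sim F_{012}\circ(1+\Psi\otimes\Phi)\circ(\iota\otimes\iota),
\]
or the same relation with $\Phi$ and $\Psi$ exchanged.
\end{lem}

\begin{proof}
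Let $b\subset M_1$ be a small ball around the midpoint of $a_1$. Then $e_1\times b$ is a $1$-handle joining $Y_{01}$ to $Y_{12}$. It meets $\Sigma$ in a band whose core is a dividing arc. Together with a collar of the incoming boundary, it forms a cobordism as in (C3).

Let $W'$ be the rest of $W_{012}$. It meets $\Sigma$ in an annulus, and the other two dividing arcs run from one end of this annulus to the other. By Lemma \ref{lem:spinc}, (C2) applies to $W'$, with $\chi(W')=1$ and $\sigma(W')=0$. Both claims follow from $F_{012}\sim F_{W'}\circ G$.
\end{proof}

\subsection{The maps $\Lambda_P$ and their properties}\label{sec:formal}

From now on $M_i=M_{K_i}$ for $i=0,1,2$, and $M_*$ is the piece of a pattern $P$.

\begin{defn}
For a cycle $y\in\cC_{01}$, define
\[
\Lambda_P(y)\colon\CFK(P(K_0))\to\CFK(P(K_1)),\qquad x\mapsto F_{*01}(x\otimes y).
\]
Let $\cH(K_0,K_1)\subset H_*(\cC_{01})$ be the part of $\HF^-(Y_{01},\fs_0)$ in degrees $\frac12+2\Z$.
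\end{defn}

If $y=\partial y'$, then $x\mapsto F_{*01}(x\otimes y')$ is a nullhomotopy of $\Lambda_P(y)$. By Lemma \ref{lem:conj}, we therefore get an $\F[\hU]$-linear map of degree $-\frac12$,
\[
\Lambda_P\colon\cH(K_0,K_1)\to\Mor(P(K_0),P(K_1)).
\]

The modules $\cH$ carry three structures which make no reference to $P$. The first is the involution $\iota$ of $\cC_{01}$. The second is the product
\[
\cH(K_0,K_1)\otimes\cH(K_1,K_2)\to\cH(K_0,K_2),\qquad y*y'=F_{012}(y\otimes y').
\]

The third is a class for each concordance $C$ from $K_0$ to $K_1$. Identify a neighborhood of $C$ with $[0,1]\times S^1\times D^2$, extending the parametrizations at the two ends. The exterior $E_C$ then has boundary $-M_0\cup([0,1]\times T)\cup M_1=Y_{01}$. The satellite concordance $P(C)$ is the annulus $[0,1]\times P$ in $([0,1]\times X)\cup E_C$. Both $C$ and $P(C)$ are given product decorations. Pushing $[0,1]\times\kappa$ into $E_C$ gives a disk $\Delta$ bounded by $L_{01}$, which we divide by the arc $[0,1]\times\{\text{midpoint}\}$. Since $H^2(E_C)=0$, there is a unique $\Spinc$ structure, and we set
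\[
y_C=F_{E_C,\Delta}(1).
\]
Removing a ball centered on the dividing arc and applying (C2) shows that $y_C$ has bidegree $(\frac12,\frac12)$.

\begin{prop}\label{prop:formal}
For every pattern $P$:
\begin{enumerate}
\item $\Lambda_P(y*y')=\Lambda_P(y')\circ\Lambda_P(y)$.
\item $\Lambda_P(y_C)=F_{P(C)}$. In particular, the class of the product concordance is sent to the identity.
\item $\Lambda_P(\iota y)=\overline{\Lambda_P(y)}$.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), apply \eqref{eq:assoc} to $M_*,M_0,M_1,M_2$, and insert cycles representing $y$ and $y'$.

For (2), glue $E_C$ to $W_{*01}$ along $Y_{01}$. The parts $D\times T$, $e_0\times M_0$ and $e_1\times M_1$ become collars, so the result is $(e_*\times X)\cup E_C$. The surface $\Sigma\cup\Delta$ is $P(C)$, with $[0,1]\times\kappa$ pushed into $E_C$. One dividing arc lies over the midpoint of $a_*$. The other three join to form the arc over the midpoint of $\kappa$. This is the product decoration. The glued manifold is a homology cobordism between homology spheres, so (C1) gives the claim.

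For (3), Lemma \ref{lem:conj} gives
\begin{equation}\label{eq:error}
\overline{\Lambda_P(y)}\sim\Lambda_P(\iota y)+\Lambda_P(\Phi\iota y)\circ\Psi,
\end{equation}
possibly with $\Phi$ and $\Psi$ exchanged. By \eqref{eq:vanish}, both $\Phi\iota y$ and $\Psi\iota y$ are boundaries. So the last term is nullhomotopic.
\end{proof}

\section{The morphism correspondence}\label{sec:corr}

Let $\Lambda$ be the map $\Lambda_P$ for the core of $S^1\times D^2$. For this pattern $P(K)=K$ and $P(C)=C$. The goal of this section is the following.

\begin{prop}\label{prop:iso}
For all knots $K_0,K_1\subset S^3$, the map $\Lambda\colon\cH(K_0,K_1)\to\Mor(K_0,K_1)$ is an isomorphism.
\end{prop}

\subsection{A handle decomposition}

\begin{lem}\label{lem:handles}
Let $J=-K_0\#K_1$. There are an identification $Y_{01}\cong S^3_0(J)$ and a grading-preserving homotopy equivalence
\[
\CFK(J)\simeq\Hom_\cS(\CFK(K_0),\CFK(K_1))
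\]
under which the chain map $y\mapsto F_{*01}(-\otimes y)$, in Alexander grading zero, is homotopic to $\Gamma_0$.
\end{lem}

\begin{proof}
Write $X=c\times D^2$, where $c$ is the core. Absorbing $D\times T$ as a collar gives
\[
W_{*01}=([0,3]\times X)\cup([0,1]\times M_0)\cup([2,3]\times M_1).
\]
In other words, two copies of $[0,1]\times S^3$ are joined by $[1,2]\times X$.

We put the pattern in position by pushing a finger from a point $q\in c$ along a radius $\rho$ of $\{q\}\times D^2$. Retract this finger at all times outside a small interval around $\frac32$. This isotopy moves the boundary knots, which only changes the identifications of the complexes. Afterwards $\Sigma$ is the annulus $[0,3]\times c$, with a small disk around $(\frac32,q)$ replaced by a tube which follows $\{\frac32\}\times\rho$ out to $Y_{01}$. The dividing arcs are $[0,3]\times\{q'\}$, for another point $q'\in c$, and the two halves of $[0,3]\times\{q\}$, continued along the tube.

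Cut $c$ into arcs $I$ and $I'$ with $q$ and $q'$ in their respective interiors. Then $[1,2]\times I'\times D^2$ is a $1$-handle joining the two copies of $[0,1]\times S^3$, and it contains the band $[1,2]\times I'$. The union of these three parts is a decorated connected sum cobordism between $(-S^3,-K_0)\sqcup(S^3,K_1)$ and $(S^3,J)$, as in (C3).

What remains is $[1,2]\times I\times D^2$, a $2$-handle attached along $J$. Its framing is zero because $H_1(Y_{01})=\Z$. It meets $\Sigma$ in its punctured core together with the tube. This annulus misses the cocore and ends on a meridian of the belt circle. Read from $Y_{01}$, it is the link cobordism which defines $\Gamma_0$.

Now regard $W_{*01}$ as a cobordism from $Y_{01}$ to $(-S^3,-K_0)\sqcup(S^3,K_1)$. We have shown that its map in Alexander grading zero is $E\circ\Gamma_0$, where
\[
E\colon\CFK(J)\to\CFK(K_0)^\vee\otimes\CFK(K_1)=\Hom_\cS(\CFK(K_0),\CFK(K_1))
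\]
is a homotopy equivalence by (C3). The original cobordism is recovered by attaching a product with two incoming ends. By (C4), its map sends $x\otimes y$ to the value of $E(\Gamma_0y)$ on $x$.
\end{proof}

\subsection{Zero surgery}

\begin{lem}\label{lem:zero}
For any knot $J\subset S^3$, the cone of $\Gamma_0$ is homotopy equivalent to a single copy of $\F[\hU]$. The long exact sequence of the cone reduces to
\[
0\to\F[\hU]\to\HF^-(S^3_0(J),\fs_0)\xrightarrow{\ \Gamma_0\ }H_*(A(J))\to0,
\]
and the kernel of $\Gamma_0$ lies in degrees $-\frac12+2\Z$.
\end{lem}

\begin{proof}
In the notation of Section \ref{sec:triples}, consider the homogeneous map
\[
\phi=F_{\alpha\gamma\delta,\mathfrak u_0}(-\otimes\Theta_{\gamma\delta})\colon\CF^-(S^3_0(J),\fs_0)\to\CF^-(S^3_m(J),[0]).
\]

\emph{Step 1: the cone of $\phi$.} By (S2), the homology of $\Cone(\hat\phi)$ has dimension $m$. This cone is a direct sum of $m$ complexes, one for each $\Spinc$ structure on $S^3_m(J)$. In each $\Spinc$ structure, $\HFh(S^3_m(J))$ has odd dimension and $\HFh(S^3_0(J))$ has even dimension \cite[Proposition 5.1]{OSprop}. So the homology of each of the $m$ summands has odd dimension, and this dimension must be one.

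Since $m$ is large, $\HFh(S^3_0(J),\fs_i)=0$ when $i$ is a nonzero multiple of $m$. The summand for $[0]$ therefore has the homology of $\Cone(\phi)/\hU$. A finitely generated free graded $\F[\hU]$-complex is homotopy equivalent to one whose differential vanishes modulo $\hU$. Hence $\Cone(\phi)\simeq\F[\hU]$.

\emph{Step 2: $\phi$ is onto in homology.} The module $\HF^-(S^3_0(J),\fs_0)$ has rank two, with one tower in each of the degree classes $\pm\frac12+2\Z$ \cite{OSgr}. The module $\HF^-(S^3_m(J),[0])$ has rank one. By exactness, the map from the latter to $H_*(\Cone(\phi))=\F[\hU]$ has rank zero. It vanishes because its target is torsion free. Thus $\phi_*$ is onto, with kernel $\F[\hU]$.

\emph{Step 3: $\Gamma_m\circ\phi\sim\Gamma_0$.} The $4$-manifolds of the triples $\alpha\gamma\delta$ and $\alpha\delta\beta$ are glued along a rational homology sphere, so $\mathfrak u_0$ and $\mathfrak x$ glue to a unique $\Spinc$ structure $\fs$ on the quadruple. This structure is also determined by its restrictions to the triples $\alpha\gamma\beta$ and $\gamma\delta\beta$, because $H^1$ of the latter surjects onto $H^1(\#^{g-1}S^1\times S^2)$. Associativity of triangle counts \cite[Theorem 8.16]{OSdisks} gives
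\[
\Gamma_m\circ\phi\sim F_{\alpha\gamma\beta,\fs}\bigl(-\otimes F_{\gamma\delta\beta,\fs}(\Theta_{\gamma\delta}\otimes\Theta_{\delta\beta})\bigr).
\]
The inner term is the image of $\Theta_{\gamma\delta}$ under a $2$-handle map. The handle is attached in the lens space summand, and turns it into $(S^3,O)$. The top generators arise from the $1$-handle maps which create the $S^1\times S^2$ summands, and these commute with the $2$-handle map. So the inner term is homologous to $\lambda\,\Theta_{\gamma\beta}$ for some homogeneous $\lambda\in\CFK(S^3,O)=\cS$. Hence $\Gamma_m\circ\phi\sim\lambda\,\Gamma_0$.

By Step 2 and (S1), the left side surjects onto the nonzero module $H_*(A(J))$. Since $\Gamma_0$ also takes values in Alexander grading zero, we have $\lambda=\hU^k$ for some $k\ge0$. The grading of $H_*(A(J))$ is bounded above, so multiplication by $\hU$ is not onto. Thus $k=0$.

\emph{Step 4: the degrees of the kernel.} As $\Gamma_m$ is a homotopy equivalence, Steps 1--3 prove everything except the last assertion. The map $\Gamma_0$ has degree $-\frac12$, and the tower of $H_*(A(J))$ lies in even degrees. After $\hU$ is inverted, surjectivity therefore makes $\Gamma_0$ injective in degrees $\frac12+2\Z$. The kernel is generated by a homogeneous non-torsion element, which must lie in the other degree class.
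\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:iso}]
Lemma \ref{lem:handles} identifies $\Mor(K_0,K_1)$ with the even-degree part of $H_*(A(J))$, and $\Lambda$ with the restriction of $\Gamma_0$ to degrees $\frac12+2\Z$. This restriction is bijective by Lemma \ref{lem:zero}.
\end{proof}

\section{Satellite functors and splittings}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:functor}]
Using Proposition \ref{prop:iso}, define
\[
P(f)=\Lambda_P(\Lambda^{-1}(f)).
\]
This is $\F[\hU]$-linear and preserves degrees. We apply Proposition \ref{prop:formal} twice, once to the core and once to $P$. If $f=\Lambda(y)$ and $g=\Lambda(y')$, then $g\circ f=\Lambda(y*y')$ and $\bar f=\Lambda(\iota y)$. Hence
\[
P(g\circ f)=\Lambda_P(y*y')=P(g)\circ P(f),\qquad P(\bar f)=\Lambda_P(\iota y)=\overline{P(f)}.
\]
Similarly, $F_C=\Lambda(y_C)$ gives $P(F_C)=F_{P(C)}$. The product concordance gives $P(\id)=\id$. This proves (1), (2) and (4).

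For (3), recall that the complex of a knot in a homology sphere becomes homotopy equivalent to $\F[U^{\pm1},V^{\pm1}]$ when $\hU$ is inverted. The complexes are finitely generated and free, so each $\Mor$ module localizes to $\F[\hU^{\pm1}]$. Thus a homogeneous map is local exactly when it is not $\hU$-torsion. If $f$ is torsion, so is $P(f)$. If $f$ is local, clearing denominators in its inverse gives $g\in\Mor(K_1,K_0)$ with $g\circ f=\hU^k\id$. Then $P(g)\circ P(f)=\hU^k\id$, so $P(f)$ is not torsion.
\end{proof}

To pass from projections to summands we use a standard argument, which also appears in \cite{GK}.

\begin{lem}\label{lem:idem}
Let $C$ be a finitely generated free bigraded complex over $\cS$ or $\cS_n$. Let $q_1,\dots,q_r$ be bidegree-preserving chain endomorphisms with $q_iq_k\sim\delta_{ik}q_i$ and $\sum q_i\sim\id$. Then there is a splitting $C\simeq D_1\oplus\dots\oplus D_r$ into free complexes whose projections are homotopic to the $q_i$.
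\end{lem}

\begin{proof}
The bidegree-preserving endomorphisms of $C$ form a finite set. So some positive power of $q_i$ is strictly idempotent, and this power is homotopic to $q_i$. Its image $D_i$ is a graded projective module, hence free. Let $j_i$ and $\pi_i$ be the inclusion of $D_i$ and the projection onto it. Then $\pi_ij_k\sim\delta_{ik}\id$ and $\sum j_i\pi_i\sim\id$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:split}]
Let $p_i\in\Mor(K,K)$ be the projection to $C_i$. These are orthogonal idempotents with sum $\id$, and $\bar p_i=p_i$. By Theorem \ref{thm:functor}, the maps $P(p_i)$ have the same properties. Lemma \ref{lem:idem} gives an equivariant splitting of $\CFK(P(K))$, and we define $P(C_i)$ to be its $i$th summand.

Suppose that $C_i$ is equivariantly homotopy equivalent to an equivariant summand $C'$ of $\CFK(K')$, with projection $p'$. Composing the equivalences with inclusions and projections gives equivariant maps $f\in\Mor(K,K')$ and $g\in\Mor(K',K)$ of bidegree $(0,0)$ such that
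\[
f=p'fp_i,\qquad g=p_igp',\qquad gf=p_i,\qquad fg=p'.
\]
The functor preserves these relations and equivariance. So $P(f)$ and $P(g)$ induce inverse equivariant homotopy equivalences between $P(C_i)$ and $P(C')$.
\end{proof}

\section{Truncated coefficients}\label{sec:trunc}

Throughout this section, $\iota$, $\Phi$, $\Psi$ and the cobordism maps are the reductions to $\cS_n$ of the maps over $\cS$. All $\cS$-linear and skew homotopies between them remain valid. For a chain map $g$ between the $\cS_n$-complexes of two knots, put $\epsilon(g)=[\Phi,g]\Psi$. Thus $f^\sharp=(1+\epsilon)\bar f$.

\begin{lem}\label{lem:eps}
We have $\epsilon(g)\sim[\Psi,g]\Phi$ and $\epsilon(\epsilon(g))\sim0$. If $n$ is even, or if $V\Psi$ is nullhomotopic modulo $UV$ on the source of $g$, then $\epsilon(g)\sim0$.
\end{lem}

\begin{proof}
Lift $g$ to an $\cS$-linear map $\tilde g$. Then $[\partial,\tilde g]=\hU^nQ$, where $Q$ is a chain map over $\cS$. Differentiating this equation and reducing to $\cS_n$ gives
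\[
[\Phi,g]\sim n\hU^{n-1}VQ,\qquad[\Psi,g]\sim n\hU^{n-1}UQ.
\]
Also $U\Phi\sim V\Psi$, by the $\cS$-linear homotopy which multiplies each homogeneous basis element by its Alexander grading. Hence
\[
[\Phi,g]\Psi\sim n\hU^{n-1}Q\,V\Psi\sim[\Psi,g]\Phi.
\]
The middle term is nullhomotopic over $\cS_n$ under either hypothesis. Finally, $\epsilon(\epsilon(g))\sim[\Phi,[\Phi,g]]\Psi^2\sim0$.
\end{proof}

\begin{lem}\label{lem:sym}
The map $\Lambda$ is a bijection from $H_{1/2}(\CF^-(Y_{01},\fs_0)/\hU^n)$ to the set of homotopy classes of symmetric maps over $\cS_n$.
\end{lem}

\begin{proof}
Let $J=-K_0\#K_1$. By Lemmas \ref{lem:handles} and \ref{lem:zero}, there is an exact triangle
\[
H_*(\CF^-(Y_{01},\fs_0)/\hU^n)\xrightarrow{\ \Gamma_0\ }H_*(A(J)/\hU^n)\xrightarrow{\ t\ }\F[\hU]/\hU^n\to\cdots,
\]
in which $\Gamma_0$ is identified with $\Lambda$. The third map takes values in degrees $-\frac12+2\Z$. This gives injectivity in degree $\frac12$.

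Let $v,h\colon A(J)\to\CF^-(S^3)\simeq\F[\hU]$ be the maps obtained by setting $V=1$ and $U=1$. Both $v\Gamma_0$ and $h\Gamma_0$ are the Ozsv\'ath--Szab\'o map of the reversed trace, which is simply connected, in the $\Spinc$ structure extending $\fs_0$. They are therefore homotopic, and $\ker t\subset\ker(v+h)$ on $H_*(A(J)/\hU^n)$.

By the zero surgery formula \cite{OSint}, $\CF^-(Y_{01},\fs_0)/\hU^n$ has the same homology as $\Cone(v+h)/\hU^n$. Comparing dimensions shows that $t$ and $v+h$ have the same rank. So their kernels are equal. On a class of degree zero, $v$ and $h$ are the two scalars in the definition of a symmetric map.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trunc}]
By Lemma \ref{lem:sym}, we can again put $P(f)=\Lambda_P(\Lambda^{-1}f)$. Parts (1) and (2) of Proposition \ref{prop:formal} hold over $\cS_n$ with the same proofs, so this is an additive functor.

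Equation \eqref{eq:error} also holds. On a tensor product, $\Phi$ acts as $\Phi\otimes1+1\otimes\Phi$, and it commutes with $F_{*01}$ up to homotopy. Hence $\Lambda_P(\Phi y)\sim[\Phi,\Lambda_P(y)]$, and similarly for $\Psi$. By Lemma \ref{lem:eps}, either form of \eqref{eq:error} now reads
\[
\overline{\Lambda_P(y)}=(1+\epsilon)\Lambda_P(\iota y).
\]
Applying $1+\epsilon$ gives $\Lambda_P(\iota y)=\Lambda_P(y)^\sharp$. Using this for the core and for $P$ gives $P(f^\sharp)=P(f)^\sharp$.

Every bidegree-preserving chain endomorphism of the $\cS_n$-complex of $K$ is symmetric. Indeed, its trace has bidegree $(0,0)$ and so lies in $\F$, and by the Hopf trace formula both specializations act on $\HFh(S^3)$ by this scalar. Thus $P$ can be applied to the projections of any splitting. Under the stated hypotheses, Lemma \ref{lem:eps} gives $f^\sharp=\bar f$ for both $K$ and $P(K)$. The first paragraph of the proof of Theorem \ref{thm:split} now applies.
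\end{proof}

\begin{rem}
A term of this kind is already visible for connected sums. With the involution $(1+\Phi\otimes\Psi)(\iota\otimes\iota)$ on a tensor product,
\[
\overline{f\otimes1}\sim\bar f\otimes1+[\Phi,\bar f]\otimes\Psi.
\]
The commutator is nullhomotopic when $f$ is a chain map over $\cS$, but need not be when $f$ is only a chain map over $\cR$.
\end{rem}

\section{Local equivalence and thin companions}\label{sec:app}

\begin{proof}[Proof of Corollary \ref{cor:det}]
By Theorem \ref{thm:functor}, the functor takes equivariant homotopy equivalences to equivariant homotopy equivalences, and equivariant local maps to equivariant local maps. This gives (1) and (2). For (3), take $P$ to be an unknot in a ball in $X$, and restrict to Alexander grading zero.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:thin}]
The complex of a thin knot is the sum of the staircase $\CFK(K')$ and some number $k$ of squares, where $\det K=2|\tau(K)|+1+4k$. Our hypothesis says that $k$ is even. In this case Hendricks and Manolescu show that, after a change of basis, $\iota_K$ acts on the staircase as $\iota_{K'}$ and exchanges the squares in pairs \cite[Section 8]{HM}. So there are orthogonal projections $p_0,p_1,p_2$ with sum $\id$, such that $\bar p_0=p_0$, $\bar p_1=p_2$, $\bar p_2=p_1$, and $p_0$ has image $(\CFK(K'),\iota_{K'})$.

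Apply the functor and Lemma \ref{lem:idem}. By the last assertion of Theorem \ref{thm:split}, we get
\[
\CFK(P(K))\simeq\CFK(P(K'))\oplus B_1\oplus B_2,
\]
where the involution acts as $\iota_{P(K')}$ on the first summand and exchanges the other two. Use its component $B_1\to B_2$ to identify $B_2$ with $\overline{B_1}$. The relation $\iota^2\sim1+\Phi\Psi$ then determines the other component, and $B_1\oplus B_2\simeq\Sw(B_1)$.

It remains to show that any $B$ as in the statement has $\Sw(B)\simeq\Sw(B_1)$. The homotopy category of finitely generated free bigraded complexes has finite morphism sets and split idempotents, so the Krull--Schmidt theorem holds in it. By cancellation, $B\oplus\overline B\simeq B_1\oplus\overline{B_1}$. Hence $B$ is obtained from $B_1$ by replacing some indecomposable summands $Z$ with $\overline Z$. The construction $\Sw$ is additive, and exchanging the roles of the two summands in the previous paragraph shows that $\Sw(Z)\simeq\Sw(\overline Z)$. The claim follows.
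\end{proof}

\end{document}
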